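\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Almost global existence for the non-isentropic Euler-Poisson system]{Almost global existence of wave packets and long waves for the non-isentropic Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear Schr\"odinger (NLS) and Korteweg-de Vries (KdV) equations describe ion-acoustic wave packets and long waves on the time scales $\epsilon^{-2}$ and $\epsilon^{-3}$. We prove that these waves remain smooth up to time $\epsilon^{-N}$, for every $N$, under the one-dimensional non-isentropic Euler-Poisson system. The result covers prepared wave packets with any smooth envelope and any carrier in the modulationally stable band $0<k_0<k_c$. It also covers unprepared long waves of small energy, which may contain solitons, both acoustic directions and entropy variations. In contrast, general isothermal data of size $\delta$ are known to be able to blow up at time $\delta^{-6}\log(1/\delta)$. The main step is the persistence of a spectral gap. We show that interaction Morawetz estimates in a frequency window improve by a power of $\delta$ each time the window is shrunk. A weighted energy estimate then controls the frequencies beyond the gap.
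\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Warm ions moving along a line through Boltzmann electrons obey the non-isentropic Euler-Poisson system
\begin{equation}\label{EP}
\begin{cases}
\partial_t n+\partial_x(nu)=0,\\
\partial_t u+u\partial_x u+n^{-1}\partial_x(nT)+\partial_x\phi=0,\\
\partial_t T+u\partial_x T+(\gamma-1)T\partial_x u=0,\\
-\partial_x^2\phi+e^{\phi}=n.
\end{cases}
\end{equation}
Here $n$, $u$ and $T$ are the density, velocity and temperature of the ions, and $\phi$ is the electric potential. The physical constants are normalized as in Liu and Pu \cite{LP25}. We allow any $\gamma\ge1$, so the isothermal system is included as the case $\gamma=1$, $T\equiv1$. We write $U=(n-1,u,T-1)$. The function $\sigma=Tn^{1-\gamma}-1$ is carried by the flow, and we call it the entropy.

Whether the electric field keeps small solutions from breaking depends on the dimension and on the moving species. Small localized irrotational solutions are global for ions in three dimensions \cite{GP11} and for electrons in one dimension \cite{GHZ}. For ions in one dimension, steep data blow up \cite{BCK}. There are also arbitrarily small solitary waves, whose asymptotic stability is proved in \cite{BCM} under the assumption that the solution exists and stays close to them. For the isothermal system, Holmer and Zhang \cite{HZ} recently showed that the shortest lifespan of data of size $\delta$ in $H^s$, $s\ge4$, is comparable to $\delta^{-6}\log(1/\delta)$. Their singular solution is a perturbed wave packet whose group velocity equals the characteristic speed.

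Modulation theory deals with two special classes of data. The dispersion relation of \eqref{EP} is
\begin{equation}\label{disp}
\omega(k)=kq(k),\qquad q(k)=\sqrt{\gamma+\frac1{1+k^2}}.
\end{equation}
The first class consists of the \emph{wave packets}
\begin{equation}\label{packet}
\epsilon\Psi_{NLS}(x)=\epsilon A(\epsilon x)e^{ik_0x}\big(1,q(k_0),\gamma-1\big)+c.c.
\end{equation}
Their NLS approximation for times of order $\epsilon^{-2}$ is the subject of \cite{LP19,LLP} and, for \eqref{EP}, of \cite{LP25}. The second class consists of the \emph{long waves} $\epsilon^2\mathcal U(\epsilon x)$, whose KdV limit holds for times of order $\epsilon^{-3}$ \cite{GP14,LLS}. These theorems do not say whether the waves break afterwards. In the isothermal case the general bound of \cite{HZ} gives existence up to times of order $\epsilon^{-3}\log(1/\epsilon)$ for packets and $\epsilon^{-9}\log(1/\epsilon)$ for long waves. Lifespans improved by a fixed power are also known for related models \cite{HIT,MS}.

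We prove that no breaking occurs on any polynomial time scale. Lemma \ref{Lg} below defines a critical wave number $k_c=k_c(\gamma)\in(0,1)$ as the first zero of the cubic NLS coefficient. The NLS equation is defocusing for $0<k_0<k_c$. For cold ions such a threshold was computed in \cite{KS}. Throughout the paper $s\ge2$ and $N\ge1$ are integers.

\begin{theorem}[Wave packets]\label{Thm1}
Let $0<k_0<k_c$ and $A\in H^\infty(\R,\mathbb C)$. There are $C,\epsilon_0>0$ and, for $0<\epsilon<\epsilon_0$, data $U^\epsilon\in H^\infty$ with
\[
\|U^\epsilon-\epsilon\Psi_{NLS}\|_{H^{s+1}}\le C\epsilon^{3/2}
\]
such that the following holds. Whenever $\|U_0-U^\epsilon\|_{H^{s+1}\cap W^{1,1}}\le\epsilon^{4N+5}$, system \eqref{EP} has a solution $U\in C([0,\epsilon^{-N}],H^{s+1})$ with $U(0)=U_0$, and $\|U(t)\|_{H^s}\le C\epsilon^{1/2}$ on this interval.
\end{theorem}

Long waves need no preparation.

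\begin{theorem}[Long waves]\label{Thm2}
There are $\lambda_0,\delta_0,C>0$, depending on $\gamma,s,N$, such that if $0<\delta\le\delta_0$ and
\[
\|U_0\|_{H^{s+1}}\le\delta,\qquad \|\mathbf 1_{|D|>\lambda_0}U_0\|_{H^{s+1}}\le\delta^{4N+10},\qquad \|\partial_x\sigma(0)\|_{L^1}\le\delta_0,
\]
then \eqref{EP} has a solution $U\in C([0,\delta^{-N}],H^{s+1})$ with $U(0)=U_0$, and $\|U(t)\|_{H^s}\le C\delta$ on this interval.
\end{theorem}

\begin{corollary}\label{Cor}
Let $\mathcal U\in H^\infty(\R,\R^3)$ with $\mathcal U'\in L^1$, and let $a>1/2$. The lifespan $t_\epsilon$ of the smooth solution with data $\epsilon^a\mathcal U(\epsilon x)$ satisfies $\epsilon^Nt_\epsilon\to\infty$ as $\epsilon\to0$, for every $N$.
\end{corollary}

The KdV scaling is $a=2$. For $a<2$ nonlinear steepening initially dominates dispersion, so the corollary reaches into the regime of dispersive shocks.

Both theorems follow from Theorem \ref{Thm3}. That theorem allows a superposition of a packet, long waves and an entropy profile, and it also shows that the spectrum stays confined. We do not prove global existence, and we do not claim that the NLS or KdV approximations remain accurate for such long times. By \cite{HZ}, some restriction on the data beyond smallness is necessary, at least for $\gamma=1$.

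Our tools are normal forms \cite{Shatah}, ghost weights \cite{Alinhac}, and the method of density-flux identities and interaction Morawetz estimates of Ifrim and Tataru \cite{IT}. That method builds on \cite{CKSTT,PV} and was adapted to the isothermal system in \cite{HZ}. Our quartic correction and the mass-momentum pairing are taken from \cite{IT}. Three further ideas are needed to reach arbitrary powers.

Firstly, global dispersive bounds for the whole solution are false, because solitary waves do not disperse. We therefore estimate only a window of frequencies that excludes the long waves. We start from the trivial bound, proportional to the length of the time interval, and show that shrinking the window by a fixed factor gains $\delta^{1/4}$. A first iteration gives bounds near the carrier that do not grow with time. A second iteration, on windows that also exclude the carrier, shows that these windows stay empty to high order.

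Secondly, this iteration cannot absorb error terms, so each of them must gain a power of $\delta$. The coupling to the mean flow produces a quintic term with no such gain, and we show that its resonant part cancels. The long waves themselves enter only through the balance of pseudo-momentum. The entropy is a source in this balance, which we control by its total variation.

Thirdly, beyond the gap lie the inflection point of $\omega$, the focusing frequencies and the loss of derivatives. There the solution is extremely small and obeys an essentially linear equation. Its group velocities differ from those of the main wave, and this yields a weighted energy estimate without growth.

\textbf{Notations.} We write $f(y)=\int e^{iy\xi}\hat f(\xi)\,d\xi$, $D=-i\partial_y$, $f^h=f(\cdot-h)$, $\langle y\rangle=(1+y^2)^{1/2}$, $c_0=q(0)$, and $q$ for $q(D)$. The smooth even cutoff $\chi$ equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. A function is smooth on $\overline\R=\R\cup\{\infty\}$ if it is smooth on $\R$ and smooth in $1/\xi$ near infinity. By $O_X(a)$ we mean a term whose $X$-norm is $\lesssim a$. Cutoffs and implicit constants never depend on $\delta$, on time or on the solution.

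\textbf{Organization.} Section 2 diagonalizes the system and determines the sign of the NLS coefficient. Section 3 constructs the normal form and states the general theorem. Section 4 derives the density-flux identities, and Section 5 proves that the spectral gap persists. Section 6 estimates the remaining frequencies. Section 7 returns to Eulerian variables.

\section{\textbf{Diagonalization and the NLS coefficient}}

\subsection{\textbf{Mass coordinates}}
System \eqref{EP} is symmetrizable hyperbolic with a smoothing source. By the standard theory \cite{Kato}, small data in $H^{s+1}$ give a unique local solution in $C_tH^{s+1}$, which continues as long as its $H^2$ norm stays small.

Label the particle that starts at $x$ by $y=\int_0^xn(0,x')\,dx'$. Small Sobolev norms in $x$ and in $y$ are equivalent, and $\sigma=\sigma(y)$ is independent of time. With $v=1/n$ and $E=-\partial_x\phi$, the Poisson equation becomes $E_y=1-ve^\phi$, $\phi_y=-vE$. Hence $\Pi=e^\phi-1-E^2/2$ satisfies $\Pi_y=-E$, and \eqref{EP} becomes
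\begin{equation}\label{Lag}
\begin{gathered}
v_t=u_y,\qquad u_t+\partial_y\big((1+\sigma)v^{-\gamma}+\Pi\big)=0,\\
(1-\partial_y^2)\Pi=-(v-1)(1+\Pi)-\tfrac12v\Pi_y^2 .
\end{gathered}
\end{equation}
The last equation defines an analytic map $v-1\mapsto\Pi(v)$ from a ball in $H^k$ to $H^{k+2}$, for $k\ge1$. Moreover $-\Pi(v)$ is the $L^2$ gradient of the critical value, with respect to $\phi$, of $\int\big(\phi-v(e^\phi-1)-\phi_y^2/(2v)\big)dy$.

The implicit function theorem gives a state of rest $\bar v$, depending analytically on $\sigma\in H^k$, with $(1+\sigma)\bar v^{-\gamma}+\Pi(\bar v)=1$. Put $\tau=v-\bar v$ and
\[
\mathcal P(\sigma,\tau)=(1+\sigma)v^{-\gamma}+\Pi(v)-1=:-q^2\tau-Q(\sigma,\tau).
\]
Then $Q$ is at least quadratic and $Q(\sigma,0)=0$. The functional
\[
\mathcal F(\sigma,\tau)=-\int_0^1\!\!\int\tau\,\mathcal P(\sigma,a\tau)\,dy\,da
\]
is translation invariant and at least quadratic in $\tau$, and $\nabla_\tau\mathcal F=-\mathcal P$. Therefore $\frac12\|u\|_{L^2}^2+\mathcal F$ is conserved, and for all small $(\sigma,\tau)$
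\begin{equation}\label{mom}
\int\tau\,\partial_y\mathcal P\,dy=-\int\sigma_y\,\nabla_\sigma\mathcal F\,dy .
\end{equation}
Along solutions the left side is the time derivative of the pseudo-momentum $-\int u\tau$.

Let $z_0=\sigma$ and $z_{\pm1}=\frac12(q^{-1/2}u\mp q^{1/2}\tau)$. Then $\tau=q^{-1/2}(z_{-1}-z_1)$ and $-\int u\tau=\int(z_1^2-z_{-1}^2)$. The system becomes
\begin{equation}\label{diag}
\begin{gathered}
\partial_tz=\mathcal Lz+\N(z),\qquad (\mathcal Lz)_\iota=-i\iota\omega(D)z_\iota,\\
\N_0=0,\qquad \N_{\pm1}=\tfrac12q^{-1/2}\partial_yQ .
\end{gathered}
\end{equation}

A \emph{mode} is a pair $\p=(\iota,\xi)$ with $\iota\in\{0,\pm1\}$. It is \emph{acoustic} if $\iota\ne0$, and its velocity is $\iota\omega'(\xi)$. A \emph{form} of degree $d$ is a finite sum of expressions
\[
\int e^{iy\Xi}\,b(\xi_1,\dots,\xi_d)\prod_k\hat z_{\iota_k}(\xi_k)\,d\xi,\qquad \Xi=\sum_k\xi_k,
\]
with smooth symbols $b$. We put $\Phi=\sum_k\iota_k\omega(\xi_k)$. Applying $\partial_y$ multiplies the symbol by $i\Xi$, and differentiating along the linear flow multiplies it by $-i\Phi$. A form whose integral vanishes identically is the $y$-derivative of a form, as one sees by symmetrizing and dividing by $\Xi$. A form with compactly supported symbol is a superposition, with Schwartz kernel, of products of translates.

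A superscript $(d)$ denotes the part of degree $d$. The forms $Q^{(d)}$ have real even symbols, so the symbols of $\N^{(d)}$ are imaginary.

\subsection{\textbf{The dispersion relation}}
\begin{lemma}\label{Ldisp}
\textup{(i)} We have $\gamma/c_0\le\omega'\le c_0$, $\omega''<0$ on $(0,1]$, and $\omega'(\xi)\le\omega'(1)$ for $|\xi|\ge1$.

\textup{(ii)} If $\xi_1+\xi_2+\xi_3=0$ and $\xi_1\xi_2\xi_3\neq0$, then $\pm\omega(\xi_1)\pm\omega(\xi_2)\pm\omega(\xi_3)\ne0$ for all choices of signs. If $\xi\ne0$ and $|a|>1$, then $|\omega(a\xi)|<|a\omega(\xi)|$.
\end{lemma}
\begin{proof}
With $p=(1+\xi^2)^{-1}$ we have $\omega'=(\gamma+p^2)(\gamma+p)^{-1/2}$. Its $p$-derivative has the sign of $\gamma(4p-1)+3p^2$, which increases with $p$ and is positive for $p\ge1/2$. Also $\omega'(1)^2=\gamma+(16\gamma+8)^{-1}>\gamma=\omega'(\infty)^2$. This gives (i). Part (ii) holds because $\omega$ is strictly increasing and $q$ is strictly decreasing on $(0,\infty)$.
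\end{proof}

\subsection{\textbf{The sign of the cubic coefficient}}
Let $Q_2,Q_3$ be the symmetric symbols of the quadratic and cubic parts of $Q(0,\tau)$. By \eqref{Lag},
\begin{equation}\label{Q2}
Q_2(\xi_1,\xi_2)=-\frac{\gamma(\gamma+1)}2-\frac{2+\xi_1^2+\xi_1\xi_2+\xi_2^2}{2(1+\xi_1^2)(1+\xi_2^2)(1+(\xi_1+\xi_2)^2)} .
\end{equation}
For $\xi>0$ define
\begin{equation}\label{g}
g(\xi)=\frac{\xi}{2q(\xi)^2}\left(\frac{2Q_2(\xi,\xi)^2}{q(\xi)^2-q(2\xi)^2}-\frac{4Q_2(\xi,0)^2}{c_0^2-\omega'(\xi)^2}+3Q_3(\xi,\xi,-\xi)\right).
\end{equation}
We shall see in Lemma \ref{LNF} that $g$ is the cubic coefficient of the NLS equation for $z_1$. That equation is defocusing when $g\omega''>0$.

\begin{lemma}\label{Lg}
The function $g$ has a first positive zero $k_c$. It satisfies $k_c<1$, and $g<0$ on $(0,k_c)$.
\end{lemma}
\begin{proof}
Both denominators in the bracket of \eqref{g} equal $3\xi^2+O(\xi^4)$. So the bracket is $-\frac23Q_2(0,0)^2\xi^{-2}+O(1)$, which is negative near $0$.

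At $\xi=1$, insert $\tau=2\cos y$ in \eqref{Lag}. Then $\Pi^{(1)}=-\cos y$ and $\Pi^{(2)}=\frac34+\frac14\cos2y$, and the coefficient of $e^{iy}$ in $\Pi^{(3)}$ is $-\frac7{16}$. Hence
\[
3Q_3(1,1,-1)=\tfrac12\gamma(\gamma+1)(\gamma+2)+\tfrac7{16}>0.
\]
With $a=\gamma(\gamma+1)/2\ge1$, the other two terms add up to at least $\frac{20}3(a+\frac18)^2-\frac{96}{23}(a+\frac38)^2>0$. Thus $g(1)>0$.
\end{proof}

\section{\textbf{Normal-form transform}}

Fix $0\le k_0<k_c$ and let
\[
\Sigma=\{(0,0),(1,0),(-1,0),(1,k_0),(1,-k_0)\},\qquad M=4N+6 .
\]
If $k_0=0$, everything below that refers to the carrier is omitted. Let $\Delta(\iota,\xi)$ be the distance from $\xi$ to the frequencies of type $\iota$ in $\Sigma$. We put $\Sigma_\Lambda=\{\Delta<\Lambda\}$, and $P_{\ge\Lambda}$ is the projection onto the modes with $\Delta\ge\Lambda$.

\begin{lemma}\label{LNF}
There is $\ell>0$, with $\Sigma_{2M\ell}\subset\{|\xi|<k_c\}$, such that for every $0<\lambda<\ell$ there is a transform
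\[
z=Z+B(Z),\qquad B=\sum_{d=2}^{M-1}B^{(d)},\qquad B_0=0,
\]
with the following properties. The symbols of $B$ are real and compactly supported, and each term has an acoustic input. In the new equation
\[
\partial_tZ=\mathcal LZ+\widetilde\N(Z),
\]
the forms $\widetilde\N^{(d)}$, $2\le d<M$, have imaginary symbols and satisfy:
\begin{itemize}
\item[(N1)] $\widetilde\N^{(2)}$ vanishes when both inputs are acoustic with $\lambda\le|\xi_k|\le1$.
\item[(N2)] Let $\Lambda\le\ell$. Suppose that $d$ of the $d+1$ modes (inputs and output) lie in $\Sigma_\Lambda$, and that the remaining one is acoustic and outside $\Sigma_{M\Lambda}$. Then the symbol of $\widetilde\N^{(d)}$ vanishes.
\item[(N3)] If $\lambda<\xi<1$, $\iota=\pm1$, and $Z$ is the single wave $Z_\iota=\psi e^{i\xi y}+c.c.$, then the coefficient of $e^{i\xi y}$ in $\widetilde\N^{(3)}_\iota$ is $-i\iota g(\xi)|\psi|^2\psi$.
\end{itemize}
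\end{lemma}
\begin{proof}
Comparing terms of degree $d$ gives, for the symbols with output type $\iota$,
\[
\widetilde\N^{(d)}=\mathcal M^{(d)}-i\big(\iota\omega(\Xi)-\Phi\big)B^{(d)}.
\]
Here $\mathcal M^{(d)}$ is imaginary and depends only on the terms of $B$ of lower degree. We take $B^{(d)}=\varphi_d\mathcal M^{(d)}/\big(i(\iota\omega(\Xi)-\Phi)\big)$, where $\varphi_d$ is a symmetric even cutoff equal to $1$ on the compact set to be removed. We must check that the quotient is smooth near that set.

On the set in (N1), by Lemma \ref{Ldisp}, the divisor vanishes only when $\Xi=0$ and $\iota_1=\iota_2$. This zero is simple, since $\omega'(\xi_1)<c_0$. It is cancelled by the factor $\Xi$ in $\N^{(2)}$.

Next take the set in (N2) with $\Lambda=\ell$, which is empty if $k_0=0$. The remaining mode has type $\iota'$ and frequency within $d\ell$ of $ak_0$, for an integer $|a|\le d$ with $(\iota',ak_0)\notin\Sigma$. The divisor equals $\pm(\iota'\omega(ak_0)-a\omega(k_0))+O(M\ell)$. By Lemma \ref{Ldisp} it is nonzero for small $\ell$. Once $4M\ell<k_0$, (N2) for $\Lambda<\ell$ follows by adding up the deviations of the frequencies from $k_0\mathbb Z$.

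For (N3), property (N1) shows that only $\N^{(3)}(Z)+2\N^{(2)}(Z,B^{(2)}(Z))$ contributes. In terms of the $\tau$-components, $B^{(2)}$ has the symbol $\Xi^2Q_2/(\Phi^2-\omega(\Xi)^2)$. So a wave with $\tau$-amplitude $a_1=-\iota q(\xi)^{-1/2}\psi$ produces the second harmonic and the mean
\[
a_2=\frac{Q_2(\xi,\xi)a_1^2}{q(\xi)^2-q(2\xi)^2},\qquad a_0=\frac{2Q_2(\xi,-\xi)|a_1|^2}{\omega'(\xi)^2-c_0^2}.
\]
The cubic coefficient of $e^{i\xi y}$ in $Q$ is
\[
2Q_2(2\xi,-\xi)a_2\bar a_1+2Q_2(\xi,0)a_0a_1+3Q_3(\xi,\xi,-\xi)|a_1|^2a_1 .
\]
By \eqref{Q2}, $Q_2(2\xi,-\xi)=Q_2(\xi,\xi)$ and $Q_2(\xi,-\xi)=Q_2(\xi,0)$. Multiplying by $i\xi/(2\sqrt{q(\xi)})$ gives (N3).
\end{proof}

The transform is an analytic diffeomorphism near zero in each $H^k$. We now fix the parameters
\[
L=128M^3,\quad R_0=16M,\quad n_1=4(N+1),\quad n_2=4(7N+10),\quad R_*=R_0L^{n_1+n_2}.
\]
Choose any $0<\mu\le\ell/(2MR_*)$ and put $\lambda=\mu/(10R_*)$.

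\begin{theorem}\label{Thm3}
There are $\delta_0,C_0>0$ such that if $0<\delta\le\delta_0$ and
\begin{equation}\label{data}
\|Z(0)\|_{H^{s+1}}\le\delta,\qquad\|P_{\ge\lambda/2}Z(0)\|_{H^{s+1}}\le\delta^M,\qquad\|\sigma_y\|_{L^1}\le\delta_0,
\end{equation}
then the solution exists for $0\le t\le\delta^{-N}$ and satisfies
\begin{equation}\label{boot}
\|Z(t)\|_{H^s}\le C_0\delta,\qquad\|P_{\ge\mu}Z(t)\|_{H^s}\le r:=\delta^{M/2}.
\end{equation}
\end{theorem}

Until the end of Section 6 we assume \eqref{data}, and we assume \eqref{boot} on an interval $[0,t_*]$ with $t_*\le\delta^{-N}$. Our goal is to improve \eqref{boot}. Space-time norms are taken over $[0,t_*]\times\R$. Note that $t_*r\le\delta^2$.

Let $Z^\Lambda$ be a smooth truncation of $Z$. Its acoustic cutoffs equal $1$ on $\Sigma_{M\Lambda}$ and are supported in $\Sigma_{2M\Lambda}$, and $Z^\Lambda_0=\chi(2D/\lambda)\sigma$. For $\mu\le\Lambda\le\ell$ we have
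\begin{equation}\label{loc}
\partial_tZ=\mathcal LZ+\sum_{d=2}^{M-1}\widetilde\N^{(d)}(Z^\Lambda)+O_{L^2}(r^2)\qquad\text{on the modes in }\Sigma_\Lambda .
\end{equation}
Indeed, the Taylor remainder and $\sigma-Z_0^\Lambda$ are $O(\delta^M)$. By (N2), a term with an acoustic input outside $\Sigma_{M\Lambda}$ needs a second input outside $\Sigma_\mu$, so it is $O(r^2)$.

\section{\textbf{Density-flux identities}}

\subsection{\textbf{Frequency windows}}
For $R_0\le R\le R_*$ we use two kinds of windows of acoustic modes,
\[
\W_R^{I}=\{\Delta<R\mu,\ |\xi|>\mu/R\},\qquad \W_R^{II}=\{\mu/R<\Delta<R\mu\}.
\]
We write $\W_R$ for either kind. Two modes are \emph{parallel} if they have the same $\iota$ and the same $|\xi|$, and \emph{transversal} otherwise. By Lemma \ref{Ldisp}, a mode of $\W_R$ and a transversal mode of $\Sigma_{R\mu}$ have different velocities. A \emph{localization} at $(\iota,\xi)$ is a function $A(D)Z_\iota$, with $A\in C_c^\infty$ real and equal to $1$ near $\xi$.

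We say that $\Hy(\W_R,m)$ holds if, for each $\p\in\W_R$ and each transversal $\tilde\p\in\Sigma_{R\mu}$, there are localizations $f$ at $\p$ and $\tilde f$ at $\tilde\p$ such that, uniformly in $h\in\R$,
\begin{align*}
&\text{(H1)}\quad\|f\|_{L^\infty_tL^2_y}^2\lesssim m,&&\text{(H2)}\quad\|f\tilde f^h\|_{L^2_{t,y}}^2\lesssim\delta m,\\
&\text{(H3)}\quad\|\partial_y(f\bar f^h)\|_{L^2_{t,y}}^2\lesssim\delta m,&&\text{(H4)}\quad\|f\|_{L^6_{t,y}}^6\lesssim\delta^{3/2}m .
\end{align*}
These bounds pass to all narrower localizations. Since $Z$ is real, it suffices to prove them at nonnegative frequencies.

A form in $Z$ is \emph{adapted} to $\W_R$ if its symbol has compact support in $(\Sigma_{R\mu})^d$ and at least two modes lie in $\W_R$ at each point of the support.

\begin{lemma}\label{Lmult}
Assume $\Hy(\W_R,m)$. Each point in the support of an adapted form of degree $d\ge4$ has one of the following types:
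\begin{itemize}
\item[(a)] there are two disjoint transversal pairs, each containing a mode of $\W_R$;
\item[(b)] $d-1$ modes are parallel and lie in $\W_R$, and the last is transversal to them;
\item[(c)] all modes are parallel.
\end{itemize}
The part of the form near such a point is bounded in $L^1_{t,y}$ by a multiple of
\[
\text{\textup{(a)} }\delta^{d-3}m,\qquad\text{\textup{(b)} }\delta^{d-15/4}m\ \text{ if }d\ge5,\qquad\text{\textup{(c)} }\delta^{d-9/2}m\ \text{ if }d\ge6 .
\]
The bounds are uniform under translations of the factors.
\end{lemma}
\begin{proof}
If two modes lie outside $\W_R$, pair them with two modes of $\W_R$. If exactly one does and the others are not all parallel, take a transversal pair among the others and pair a third with the outer mode. If all lie in $\W_R$ and no $d-1$ of them are parallel, there are again two disjoint transversal pairs. This gives the classification.

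Near the given point, write the form as a superposition of products of translated localizations. In case (a) use (H2) twice. In case (b) use (H2) once and (H4) for three factors. In case (c) use (H4) for six factors. The other factors are $O_{L^\infty}(\delta)$.
\end{proof}

\subsection{\textbf{Slowly varying weights}}
For $0<\eta\le1$ let $K_\eta(y)=\eta\langle\eta y\rangle^{-4}$, and let $\mathcal K_\eta$ be a bounded primitive. Define
\[
J(f)=\iint e^{iy(\xi_1-\xi_2)}V(\xi_1,\xi_2)\hat f(\xi_1)\overline{\hat f(\xi_2)}\,d\xi,\qquad V(\xi_1,\xi_2)=\frac{\omega(\xi_1)-\omega(\xi_2)}{\xi_1-\xi_2}.
\]
A linear wave of type $\iota$ satisfies $\partial_t|f|^2+\iota\partial_yJ(f)=0$.

\begin{lemma}\label{Lweight}
Let $\varrho=K_\eta*\nu$ with $0\le\nu\in L^1$, $\nu\neq0$. The following hold uniformly in $\nu$.

\textup{(i)} If $a$ is smooth on $\overline\R$, then $\|\varrho^{1/2}a(D)\varrho^{-1/2}-a(D)\|_{L^2\to L^2}\le C_a\eta$.

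\textup{(ii)} Given $V_1\le V_2$ and $\theta>0$, for all small $\eta$ and all $f\in L^2$ with $V_1\le\omega'\le V_2$ on $\operatorname{supp}\hat f$,
\[
(V_1-\theta)\int\varrho|f|^2\le\int\varrho J(f)\le(V_2+\theta)\int\varrho|f|^2 .
\]
\end{lemma}
\begin{proof}
We have $|\varrho'|\lesssim\eta\varrho$ and $\varrho(y+h)\lesssim\langle h\rangle^4\varrho(y)$. The kernel $k$ of $a(D)$ satisfies $|yk(y)|\lesssim\langle y\rangle^{-10}$, because all derivatives of $a$ are integrable. Schur's test gives (i).

Since $V$ is the mean of $\omega'$ between $\xi_1$ and $\xi_2$,
\[
\int\varrho J(f)=\iint k(y-y')\bar\varrho(y,y')f(y')\bar f(y)\,dy'dy .
\]
Here $k$ is the kernel of $\omega'(D)$, and $\bar\varrho$ is the mean of $\varrho$ between $y$ and $y'$. By Schur's test this equals $\int\varrho\bar f\,\omega'(D)f+O(\eta)\int\varrho|f|^2$. Replace $\omega'$ by a symbol that is smooth on $\overline\R$, agrees with $\omega'$ where $V_1\le\omega'\le V_2$, and takes values in $[V_1-\theta/2,V_2+\theta/2]$. Then (i) and Plancherel's theorem give (ii).
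\end{proof}

\subsection{\textbf{Balance laws in a window}}
A \emph{balance law} is a pair $(\rho,j)$ of real-valued finite sums of forms in $Z$. The forms have degree at least two and compactly supported symbols, and $\partial_t\rho^{(2)}+\partial_yj^{(2)}=0$ along the linear flow. The \emph{source} of the law is $e=\partial_t\rho+\partial_yj$.

We treat $\iota=1$. For $\iota=-1$ one replaces $(\omega,g)$ by $(-\omega,-g)$. Let $\psi$ be the positive frequency part of $Z_1$, and list the frequencies of factors $\bar\psi$ with a positive sign. For a form $G$ of even degree, let $[G](\xi)$ be the value of the symbol of its component $\psi\bar\psi\cdots\psi\bar\psi$ when all frequencies equal $\xi$. For odd degree, define $[G]_\iota(\xi)$ in the same way from the component $Z_\iota\psi\bar\psi\cdots\psi\bar\psi$, with $Z_\iota$ at frequency $0$.

\begin{lemma}\label{Llaw}
Assume $\Hy(\W_{LR},m)$ with $R\ge R_0$ and $m\ge\delta^{6N+10}$. Let $a(\xi_1,\xi_2)$ be real, symmetric and smooth, with compact support in the positive frequencies of type $1$ in $\W_{16R}$. Put $a_\circ(\xi)=a(\xi,\xi)$. There is a balance law $(\rho_a,j_a)$, adapted to $\W_{LR}$, such that $\rho_a^{(2)}$ and $j_a^{(2)}$ are the forms in $\psi\bar\psi$ with symbols $a$ and $aV$, and
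\begin{equation}\label{source}
\|\rho_a\|_{L^\infty_tL^1_y}\lesssim\min(m,\delta^2),\qquad\|e_a\|_{L^1_{t,y}}\lesssim\delta m .
\end{equation}
Every cubic term has a factor of frequency at most $2\lambda$. Moreover, with functions $h_\iota,h_*$ independent of $a$,
\begin{equation}\label{diagonal}
[j_a^{(3)}]_\iota-\omega'[\rho_a^{(3)}]_\iota=h_\iota a_\circ,\qquad
[j_a^{(4)}]-\omega'[\rho_a^{(4)}]=\tfrac12ga_\circ'+h_*a_\circ .
\end{equation}
\end{lemma}
\begin{proof}
We compute time derivatives by \eqref{loc}. If the output of $\widetilde\N^{(d)}(Z^\Lambda)$, with $\Lambda=R'\mu$, lies in $\W_{R'}$, then some input lies in $\W_{2MR'}$. For the first kind of window this holds because frequencies add, and for the second kind it follows from (N2). So differentiating a form adapted to $\W_{R'}$ gives forms adapted to $\W_{2MR'}$. There will be three successive differentiations, and $L=16(2M)^3$. The error in \eqref{loc} always multiplies a factor in the window. It contributes $O(t_*r^2m^{1/2})=O(\delta m)$ to the source.

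Let $s_d$ be the symbol of the terms of degree $d$ produced by differentiating the densities of lower degree. We remove it, where necessary, by solving
\begin{equation}\label{division}
s_d-i\Phi\rho^{(d)}+i\Xi j^{(d)}=0 .
\end{equation}
This can be done near any point with $\Xi\ne0$. It can also be done near any point where $s_d/\Phi$, restricted to $\Xi=0$, is smooth. We patch local solutions by a partition of unity and take real parts at the end.

\emph{Cubic terms.} By (N1), one input of $\widetilde\N^{(2)}$ has frequency $|\kappa|\le\lambda$. If the other input has type $-1$, then $\Phi\ne0$. Otherwise let $-il(\kappa,\xi_1)$ be the symbol of the term $Z_\iota\psi$ in the equation for $\psi$, so that $l$ is real. Then
\[
s_3=-i\big(a(\xi_1+\kappa,\xi_2)l(\kappa,\xi_1)-a(\xi_1,\xi_2-\kappa)l(-\kappa,\xi_2)\big).
\]
On $\Xi=\kappa+\xi_1-\xi_2=0$ we have $\Phi=\kappa(\iota q(\kappa)-V(\xi_1,\xi_2))$. The second factor is nonzero by Lemma \ref{Ldisp}, and $s_3$ vanishes at $\kappa=0$. So \eqref{division} is solvable. Differentiating it at $\theta=0$ along $\kappa=0$, $\xi_{1,2}=\xi\pm\theta/2$, gives the first identity in \eqref{diagonal}, with $h_\iota=\partial_\xi l(0,\xi)$.

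\emph{Quartic terms.} Consider a point with $\Xi=0$. Near a point of type (a) we leave the term in the source. At a point of type (b), the fourth mode is a third harmonic or has a different type, and $\Phi\neq0$ by Lemma \ref{Ldisp}.

Near a point of type (c), the derivative of $\rho^{(3)}$ does not contribute, by (N1). Let $-ic(\xi_1,\xi_2,\xi_3)$ be the symbol of the term $\psi\bar\psi\psi$ in the equation for $\psi$. It is symmetric in $\xi_1,\xi_3$, and $c$ is real with $c(\xi,\xi,\xi)=g(\xi)$. Then $s_4$ is the symmetrization in $(\xi_1,\xi_3)$ and in $(\xi_2,\xi_4)$ of
\[
-i\big(a(\xi_1-\xi_2+\xi_3,\xi_4)c(\xi_1,\xi_2,\xi_3)-a(\xi_1,\xi_2-\xi_3+\xi_4)c(\xi_2,\xi_3,\xi_4)\big).
\]
On $\Xi=0$ this symbol vanishes when $\xi_1=\xi_2$ or $\xi_1=\xi_4$. There $\Phi$ is $(\xi_1-\xi_2)(\xi_1-\xi_4)$ times a mean of $\omega''$. So \eqref{division} is solvable. Along $\xi_1=\xi_3=\xi+\theta/2$, $\xi_2=\xi_4=\xi-\theta/2$, we have $\Xi=2\theta$ and
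\[
\partial_\theta s_4|_{\theta=0}=-i\big(ga_\circ'+a_\circ(\partial_1-\partial_2+\partial_3)c\big).
\]
This gives the second identity in \eqref{diagonal}.

\emph{Higher terms.} Quintic points of type (c) have $\Xi\ne0$, and we put these terms in the flux. All remaining terms are $O(\delta m)$ by Lemma \ref{Lmult}. The bound for $\rho_a$ follows from (H1) and \eqref{boot}.
\end{proof}

\subsection{\textbf{Balance laws for the main wave}}
For $0<b\le\mu$ let
\[
F_\iota=\chi(D/b)Z_\iota\quad(\iota=0,\pm1),\qquad F_c=\chi\big((|D|-k_0)/b\big)Z_1 .
\]

\begin{lemma}\label{Lcore}
Assume $\Hy(\W^I_{LR},m)$ with $R\ge R_0$ and $m\ge\delta$, and let $\mu/(8R)\le b\le\mu$. There are balance laws $(\rho_l,j_l)$ and $(\rho_c,j_c)$, with all modes in $\Sigma_{LR\mu}$, whose quadratic parts are
\[
\big(F_1^2-F_{-1}^2,\ J(F_1)+J(F_{-1})\big)\qquad\text{and}\qquad\big(F_c^2,\ J(F_c)\big),
\]
and whose sources are $O(\delta^2+\delta m)$ in $L^1_{t,y}$.
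\end{lemma}
\begin{proof}
We begin with the pseudo-momentum. By \eqref{boot} and (N2), $Z-Z^\mu$ and its time derivative are $O_{H^{s-1}}(r)$. So the band-limited function $\zeta=Z^\mu+B(Z^\mu)$ satisfies
\[
\partial_t\zeta=\mathcal L\zeta+\sum_{d<M}\N^{(d)}(\zeta)+O_{L^2}(r).
\]
Let $\rho=\zeta_1^2-\zeta_{-1}^2$. Identity \eqref{mom} holds in each degree. Hence there is a finite sum of forms $j$ with
\[
e:=\partial_t\rho+\partial_yj=-\partial_y\zeta_0\,G(\zeta)+O_{L^1_y}(r),
\]
where $G$ is a Taylor polynomial of $\nabla_\sigma\mathcal F$. Every term of $\rho$, $j$ and $G$ has at least two acoustic factors $Z^\mu$, and $j^{(2)}=J(Z_1^\mu)+J(Z_{-1}^\mu)$.

Fix a small $\eta$ and let
\[
Y=\sup_y\int_0^{t_*}K_\eta*\big((Z_1^\mu)^2+(Z_{-1}^\mu)^2\big)(t,y)\,dt .
\]
Then $\|e\|_{L^1_{t,y}}\lesssim\|\sigma_y\|_{L^1}Y+t_*r$. Next differentiate $\int\mathcal K_\eta(y-y_0)\rho\,dy$ in time and use Lemma \ref{Lweight} with $\omega'\ge\gamma/c_0$. The higher terms of $j$ contribute $O(\delta Y)$, so $Y\lesssim\delta^2+\|e\|_{L^1_{t,y}}$. For small $\delta_0$ we conclude that $\|e\|_{L^1_{t,y}}\lesssim\delta^2$.

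For $\iota=\pm1$, the Fourier multiplier that represents $\int\big((Z_\iota^\mu)^2-F_\iota^2\big)dy$ is supported in $\W^I_{16R}$. So we can subtract two laws of Lemma \ref{Llaw} from $(\rho,j)$ to obtain a quadratic density with the same integral as $F_1^2-F_{-1}^2$. The two densities then differ by $\partial_yG_1$, with $G_1$ a quadratic form. We remove $\partial_yG_1$ from the density and add $\partial_tG_1$, computed from \eqref{loc}, to the flux. This changes the source by $O_{L^1_y}(r)$. The quadratic flux is determined by the quadratic density, so we have obtained $(\rho_l,j_l)$.

The law $(\rho_c,j_c)$ comes directly from Lemma \ref{Llaw}, with the same last modification.
\end{proof}

\section{\textbf{Persistence of the spectral gap}}

\subsection{\textbf{Shrinking the window}}
\begin{proposition}\label{Pstep}
Let $R_0\le R\le R_*/L$ and assume $\Hy(\W_{LR},m)$. For windows of the first kind assume $m\ge\delta$. For windows of the second kind assume $m\ge\delta^{6N+10}$ and $\Hy(\W^I_{LR},\delta)$. Then $\Hy(\W_R,\delta^{1/4}m)$ holds.
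\end{proposition}
\begin{proof}
Let $\p=(1,\xi_0)\in\W_R$ with $\xi_0>0$, the type $-1$ being symmetric. Let $f=A(D)Z_1$ be a narrow localization at $\p$, and put $a=A(\xi_1)A(\xi_2)$. Then $\rho_a^{(2)}=|f|^2$ and $j_a^{(2)}=J(f)$.

\emph{Step 1: the mass.} By \eqref{data}, $\|f(0)\|_{L^2}^2\lesssim\delta m$ for both kinds of window. The higher terms of $\rho_a$ are $O_{L^1_y}(\delta m)$ by (H1). So \eqref{source} gives $\|f\|_{L^\infty_tL^2_y}^2\lesssim\delta m$.

\emph{Step 2: the interaction identity.} Let $(\rho,j)$ be a second law, with $\|\rho\|_{L^\infty_tL^1_y}\lesssim\delta^2$ and source $O(\delta^2+\delta m)$. Under our hypotheses the laws of Lemmas \ref{Llaw} and \ref{Lcore} qualify. Put
\[
I(h)=\int_0^{t_*}\!\!\int\big(j\rho_a^h-\rho j_a^h\big)\,dy\,dt .
\]
Let $K\in L^1$ have the primitive $\mathcal K$ that vanishes at $-\infty$. Differentiating $\iint\mathcal K(y-y')\rho(y)\rho_a(y')\,dy\,dy'$ in time and using \eqref{source}, we obtain
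\begin{equation}\label{Mor}
\Big|\int K(h)I(h)\,dh\Big|\lesssim\|K\|_{L^1}\delta^2m .
\end{equation}
The integrand of $I$ is adapted to $\W_{LR}$, and only points with $\Xi=0$ contribute. By Lemma \ref{Lmult}, the terms of degree at least five are $O(\delta^{5/4}m)$, uniformly in $h$. Hence
\begin{equation}\label{Mor4}
\Big|\int K(h)I^{(4)}(h)\,dh\Big|\lesssim\|K\|_{L^1}\delta^{5/4}m .
\end{equation}

\emph{Step 3: transversal products.} Let $\tilde\p\in\Sigma_{R\mu}$ be transversal to $\p$, and take $K=K_\eta(\cdot-h_0)$.

If $\tilde\p$ is an entropy mode, use the law $(|\tilde f|^2,0)$. If $\tilde\p\in\W_{16R}$, use the law of Lemma \ref{Llaw} with quadratic density $|\tilde f|^2$. For narrow localizations, the velocities of $f$ and $\tilde f$ lie in disjoint compact intervals. Apply Lemma \ref{Lweight}(ii) to each of the two terms of $I^{(4)}$. For small $\eta$, \eqref{Mor4} then gives
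\begin{equation}\label{avg}
\int K_\eta(h-h_0)\|\tilde ff^h\|_{L^2_{t,y}}^2\,dh\lesssim\delta^{5/4}m .
\end{equation}

In the remaining case, one of $F_1,F_{-1},F_c$, with $b=\mu/(8R)$, is a localization at $\tilde\p$. The function $F_c$ is needed only for windows of the second kind, and then the same argument applies with $(\rho_c,j_c)$. For $F_{\pm1}$ we use $(\rho_l,j_l)$. The values of $\omega'$ on the spectrum of $F_{\pm1}$ exceed those on the spectrum of $f$ by a fixed amount. So $F_1$ and $F_{-1}$ both contribute positively, and \eqref{avg} holds for both.

Since $f$ is band-limited, $f^{h_0}=\int k(h-h_0)f^h\,dh$ with a Schwartz function $k$. The Cauchy-Schwarz inequality turns \eqref{avg} into $\|\tilde ff^{h_0}\|^2_{L^2_{t,y}}\lesssim\delta^{5/4}m$.

\emph{Step 4: parallel products.} Let $A$ be supported within $\eta$ of $\xi_0$. Take the second law from Lemma \ref{Llaw} with the symbol $\tilde a=\frac12(\xi_1+\xi_2)a$, and take the even kernel $K=K_\eta(\cdot-h_0)+K_\eta(\cdot+h_0)$. Symmetrize $\int KI^{(4)}$ under $(\xi_1,\xi_2)\leftrightarrow(\xi_3,\xi_4)$. On $\Xi=0$, the symbol acting on $f\bar ff^h\bar f^h$ becomes
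\[
\tfrac14(\xi_1+\xi_2-\xi_3-\xi_4)\big(V(\xi_1,\xi_2)-V(\xi_3,\xi_4)\big)=\tfrac12(\xi_1-\xi_4)(\xi_2-\xi_3)\,\Gamma,
\]
where $\Gamma$ is a smooth mean of $\omega''$.

After a cutoff at scale $\eta$, the function $\Gamma-\omega''(\xi_0)$ has a kernel $k$ on $\R^4$ with $\int|k(\mathbf h)|\langle\eta\mathbf h\rangle^4d\mathbf h\lesssim\eta$. Also $K(h+h')\lesssim\langle\eta h'\rangle^4K(h)$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{I4}
\int KI^{(4)}dh=\tfrac12\big(\omega''(\xi_0)+O(\eta)\big)\int K(h)\|\partial_y(f\bar f^h)\|_{L^2_{t,y}}^2dh .
\end{equation}
Fix $\eta$ so small that the prefactor is negative. As in Step 3, \eqref{Mor4} yields $\|\partial_y(f\bar f^{h_0})\|_{L^2_{t,y}}^2\lesssim\delta^{5/4}m$.

\emph{Step 5: the $L^6$ norm.} Keep the laws of Step 4, with $h_0=0$ and $A=A_0^3$, where $A_0\ge0$ is smooth. By Lemma \ref{Lmult}, all terms of $I$ of degree at least five are $O(\delta^2m)$, except near quintic points of type (b) and sextic points of type (c).

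Each quintic term has a factor of frequency at most $2\lambda$. So the exceptional points are exactly those at which $[\,\cdot\,]_\iota$ and $[\,\cdot\,]$ are evaluated. Let $G=j_{\tilde a}\rho_a-\rho_{\tilde a}j_a$. Since $a_\circ=A^2$ and $\tilde a_\circ=\xi A^2$, \eqref{diagonal} gives
\[
[G^{(5)}]_\iota=h_\iota(a_\circ\tilde a_\circ-\tilde a_\circ a_\circ)=0,\qquad
[G^{(6)}]=\tfrac12g(a_\circ\tilde a_\circ'-\tilde a_\circ a_\circ')=\tfrac12gA^4=-A_1^6 .
\]
Here $A_1=(-g/2)^{1/6}A_0^2$, and we used Lemma \ref{Lg}.

Thus the symbols of $G^{(5)}$ and of $G^{(6)}+|A_1(D)Z_1|^6$ vanish on the curve of exceptional points. Near that curve, on $\Xi=0$, they are smooth combinations of differences between the frequency of a factor $\psi$ and that of a factor $\bar\psi$. We estimate this pair of factors by (H3). We estimate the other factors by (H2) and $L^\infty$ in the quintic case, and by (H4) and $L^\infty$ in the sextic case. The result is $O(\delta^2m)$.

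The translation in $I(h)$ multiplies each product by
\[
e^{-ih\Xi'}=1-i\Xi'\int_0^he^{-ih'\Xi'}dh',
\]
where $\Xi'$ is the total frequency of the translated density or flux. Since $\Xi'$ also vanishes at the exceptional points, the second term contributes $O(|h|\delta^2m)$. Therefore \eqref{Mor} becomes
\[
-\int KI^{(4)}dh+\|K\|_{L^1}\|A_1(D)Z_1\|_{L^6_{t,y}}^6\lesssim\delta^2m .
\]
The first term is nonnegative by \eqref{I4}, and $A_1(\xi_0)\ne0$. So a narrower localization at $\p$ satisfies $\|f\|_{L^6_{t,y}}^6\lesssim\delta^2m$.

Each of (H1)--(H4) has gained at least the factor $\delta^{1/4}$.
\end{proof}

\subsection{\textbf{The two iterations}}
By \eqref{boot} and $t_*\le\delta^{-N}$, the property $\Hy(\W_R,\delta^{-N})$ holds trivially for every window. Apply Proposition \ref{Pstep} $n_1$ times, starting from $\W^I_{R_*}$. This gives
\begin{equation}\label{first}
\Hy(\W^I_{R_0L^{n_2}},\delta).
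\end{equation}
We may now apply it $n_2$ times starting from $\W^{II}_{R_0L^{n_2}}$, and we obtain $\Hy(\W^{II}_{R_0},\delta^{6N+10})$.

From now on let $b=\mu/(8M)$ and
\[
Z^\flat=(Z^\flat_0,Z^\flat_1,Z^\flat_{-1})=(F_0,F_1+F_c,F_{-1}),\qquad r_1=\delta^{3N+5}.
\]
Let $Z^\sharp$ be the acoustic part of $P_{\ge\mu}Z$. Covering the compact set $\{b\le\Delta\le2M\mu\}$ by localizations and using (H1), we get
\begin{equation}\label{gap}
Z^\mu=Z^\flat+O_{H^{s+1}}(r_1),\qquad Z=Z^\flat+Z^\sharp+O_{H^{s+1}}(r_1).
\end{equation}
Note that $r^2\le r_1$ and $t_*r_1\le\delta^2r$. By \eqref{first}, the laws of Lemma \ref{Lcore} satisfy
\begin{equation}\label{ecore}
\|e_l\|_{L^1_{t,y}}+\|e_c\|_{L^1_{t,y}}\lesssim\delta^2 .
\end{equation}

\section{\textbf{Estimate of the remainder $Z^\sharp$}}

\subsection{\textbf{The equation for the remainder}}
An \emph{operator of degree $d$} is a finite sum of operators
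\[
\mathcal Aw=\int e^{iy(\xi+\sum\kappa_k)}a(\kappa_1,\dots,\kappa_d,\xi)\prod_k\hat Z^\flat_{\iota_k}(\kappa_k)\,\hat w(\xi)\,d\kappa\,d\xi,
\]
with $a$ smooth on $\R^d\times\overline\R$. This class is closed under composition and adjoints. Since $Z^\flat$ is band-limited, $\mathcal A$ is a rapidly convergent superposition of multipliers, smooth on $\overline\R$, followed by multiplication by $d$ translates of $Z^\flat$. Below, $\mathcal A$ denotes varying finite sums of operators of positive degree.

Let $\alpha=\gamma(1+\sigma)v^{-\gamma-1}-\gamma$. The map $\Pi$ and the multiplier $q^{-1/2}-\gamma^{-1/4}$ gain two derivatives, and $B$ is band-limited. Hence
\[
\widetilde\N_{\pm1}(Z)=\frac{\alpha}{2\sqrt\gamma}\,\partial_y(Z_{-1}-Z_1)+\mathcal G_{\pm1}(Z),
\]
where $\mathcal G$ is analytic from $H^{s+1}\times H^s\times H^s$ to $H^s$. Its Taylor coefficients are built from products, forms with compactly supported symbols, and multipliers smooth on $\overline\R$, together with derivatives that fall on $\sigma$ or are compensated by the smoothing just noted. So the Taylor coefficients of $D\mathcal G(Z^\flat)$, in acoustic directions, are operators of the above class.

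By \eqref{loc}, \eqref{gap} and (N2), we have $(1-P_{\ge\mu})\widetilde\N(Z)=\widetilde\N(Z^\flat)+O_{H^s}(r_1)$. Therefore
\[
\partial_tZ^\sharp=\mathcal LZ^\sharp+\widetilde\N(Z)-\widetilde\N(Z^\flat)+O_{H^s}(r_1).
\]
We keep the exact coefficient $\alpha$ in the principal part and linearize everything else at $Z^\flat$, expanding to degree $M$. The errors are $O(r^2+r_1)$, because $\alpha(Z)-\alpha(Z^\flat)=O_{H^s}(r)$ and $s\ge2$. For $W=\partial_y^s(Z_1^\sharp,Z_{-1}^\sharp)$ we get
\begin{equation}\label{W}
\partial_tW=\mathcal LW+\frac\alpha{2\sqrt\gamma}\begin{pmatrix}-1&1\\-1&1\end{pmatrix}\partial_yW+\mathcal AW+O_{L^2}(r_1).
\end{equation}
Lower derivatives of $Z^\sharp$ have been expressed through $W$, using $|\xi|\ge\mu$.

The function $\omega(\xi)-\sqrt\gamma\,\xi$ is smooth on $\overline\R$. So the principal matrix of \eqref{W} has the eigenvalues $\mp(\sqrt\gamma+\beta)$, where $\beta=\sqrt{\gamma+\alpha}-\sqrt\gamma$. Let $S(\alpha)$ be an analytic matrix of left eigenvectors with $S(0)=\mathrm{Id}$, and put
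\[
w=W+(1-\chi(D/2))(S(\alpha)-\mathrm{Id})W .
\]
Then $w$ still has its modes in $\{\Delta\ge\mu\}$. Split it into three functions $w_1,w_2,w_3$, of types $\iota_1=\iota_2=1$ and $\iota_3=-1$, with spectra in
\[
\{\mu\le|\xi|\le k_0-\mu\},\qquad\{|\xi|\ge k_0+\mu\},\qquad\{|\xi|\ge\mu\}.
\]
Let $\chi_i$ be even cutoffs, smooth on $\overline\R$, equal to $1$ on these sets and supported within $\mu/2$ of them. Let $\mathsf T=\frac12(\beta\partial_y+\partial_y\beta)$ and $\mathsf T_i=\chi_i(D)\mathsf T\chi_i(D)$.

Up to $O_{L^\infty}(r)$, the functions $\alpha$, $\alpha_y$ and $\alpha_t$ are finite sums of forms in $Z^\flat$. Thus
\begin{equation}\label{w}
\partial_tw_i+\iota_i(q\partial_y+\mathsf T_i)w_i=\sum_k\chi_i(D)\mathcal A_{ik}\chi_k(D)w_k+O_{L^2}(r_1).
\end{equation}
Our changes of unknown have real symbols, apart from $\partial_y^s$, which enters only by conjugation. So the symbols of $\mathcal A_{ik}$ are imaginary.

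\subsection{\textbf{A second normal-form transform}}
We set $\tilde w=w+\mathcal Bw$, with $\mathcal B$ of degree one. We choose $\mathcal B$ to remove, in degree one, the off-diagonal entries on the right of \eqref{w} and the self-adjoint parts of the diagonal entries. For the entry $(i,k)$ and a mode $(\iota,\kappa)$ of $Z^\flat$, this requires division by
\[
\iota_i\omega(\xi+\kappa)-\iota_k\omega(\xi)-\iota\omega(\kappa).
\]
There are three cases.
\begin{itemize}
\item If $|\kappa|$ is near $k_0$, the divisor is nonzero by Lemma \ref{Ldisp}(ii). At $\xi=\infty$ it has a simple pole if $\iota_i\ne\iota_k$. Otherwise it has the nonzero limit $\iota_i\sqrt\gamma\kappa-\omega(\kappa)$.
\item If $|\kappa|\le2b$ and $i\ne k$, the entries $(1,2)$ and $(2,1)$ vanish because of the cutoffs. For the other entries the divisor is comparable to $|\xi|$.
\item If $|\kappa|\le2b$ and $i=k$, the divisor is $\kappa(\iota_iV(\xi+\kappa,\xi)-\iota q(\kappa))$, and the second factor stays away from zero. The symbol of the self-adjoint part vanishes at $\kappa=0$, since the symbols are imaginary.
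\end{itemize}
So $\mathcal B$ belongs to our class, and the spectrum of $\tilde w_i$ lies in $\operatorname{supp}\chi_i$.

The symbol of $\mathcal B$ at $\xi=\infty$ is diagonal. Hence $\mathcal B$ is a diagonal multiplication plus an operator that gains one derivative. Its commutator with $\operatorname{diag}(\iota_i\mathsf T_i)$ is therefore a sum of operators of degree at least two, up to $O(r)$ in operator norm. The same is true of the part of $\partial_t\mathcal B$ that comes from $\partial_tZ^\flat-\mathcal LZ^\flat$. Finally, $\mathsf T_i-\chi_i(\infty)\mathsf T$ is a sum of skew-adjoint operators of positive degree, up to $O(r)$. We arrive at
\begin{equation}\label{wt}
\partial_t\tilde w_i+\iota_i\big(q\partial_y+\chi_i(\infty)\mathsf T\big)\tilde w_i=\mathcal S_i\tilde w_i+(\mathcal A'w)_i+O_{L^2}(r_1).
\end{equation}
Here $\mathcal S_i$ is skew-adjoint of degree one, and all terms of $\mathcal A'$ have degree at least two.

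\subsection{\textbf{The weighted energy}}
Put $\varsigma_1=-1$ and $\varsigma_2=\varsigma_3=1$, and define
\[
\Theta_i=\mathcal K_\eta*\big(\rho_l+\varsigma_i\rho_c-\iota_iF_0^2\big),\qquad\varrho=K_\eta*\big(F_0^2+F_1^2+F_{-1}^2+F_c^2\big).
\]
Then $|\Theta_i|\lesssim\delta^2$. Let $\mathfrak e(t)=\|e_l(t)\|_{L^1}+\|e_c(t)\|_{L^1}$. Since $Z=Z^\flat+O_{L^\infty}(r)$, Lemma \ref{Lcore} gives the pointwise expansions
\begin{align*}
\partial_y\Theta_i&=K_\eta*\big(F_1^2-F_{-1}^2+\varsigma_iF_c^2-\iota_iF_0^2\big)+O(\delta\varrho+r),\\
\partial_t\Theta_i&=-K_\eta*\big(J(F_1)+J(F_{-1})+\varsigma_iJ(F_c)\big)+O(\delta\varrho+r+\mathfrak e).
\end{align*}
By Lemma \ref{Ldisp}(i), the velocity ranges of
\[
F_1,\quad\tilde w_1,\quad F_c,\quad\tilde w_2,\quad F_0,\quad\tilde w_3,\quad F_{-1}
\]
are separated by positive distances and decrease in this order. Each $F$ enters $\partial_y\Theta_i$ with a plus sign if its velocities exceed those of $\tilde w_i$, and with a minus sign otherwise. We apply Lemma \ref{Lweight}(ii) to both $J(F)$ and $J(\tilde w_i)$. For a fixed small $\eta$ there is then $c>0$ with
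\begin{equation}\label{good}
\int\big(\partial_t\Theta_i\,\tilde w_i^2+\iota_i\partial_y\Theta_i\,J(\tilde w_i)\big)dy\le-c\int\varrho\,\tilde w_i^2\,dy+C(r+\mathfrak e)\|\tilde w_i\|_{L^2}^2 .
\end{equation}

For a large constant $C_1$ define
\[
\mathcal E=\sum_i\int(1+C_1\Theta_i)\tilde w_i^2\,dy .
\]
For small $\delta$ this is equivalent to $\|Z^\sharp\|_{H^s}^2$. We differentiate it using \eqref{wt}. The weight and the term $q\partial_y$ give $C_1$ times the left side of \eqref{good}. The remaining terms are estimated as follows.

The operators $\mathsf T$ and $\mathcal S_i$ are skew-adjoint, so they contribute only through their commutators with $\Theta_i$. We use $|\partial_y\Theta_i|\lesssim\varrho+r$ and the kernel bound in the proof of Lemma \ref{Lweight}. These contributions are at most $CC_1\big(\delta\int\varrho|\tilde w|^2+r^3\big)$.

We have $|Z^\flat(y+h)|^2\lesssim\langle h\rangle^4\varrho(y)$, and $\mathcal A'$ contains at least two factors $Z^\flat$. By Lemma \ref{Lweight}(i), $\int\varrho|w|^2$ and $\int\varrho|\tilde w|^2$ are comparable, and
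\[
\int|\mathcal A'w|\,|\tilde w|\,dy\le C\int\varrho|\tilde w|^2\,dy ,
\]
with $C$ independent of $C_1$.

We fix $C_1$ so large that \eqref{good} absorbs this last term, and then take $\delta_0$ small. The result is
\[
\frac{d}{dt}\mathcal E\lesssim\mathfrak e(t)\,\mathcal E+r_1r,\qquad\mathcal E(0)\lesssim r^4 .
\]
By \eqref{ecore} and Gronwall's inequality, $\|Z^\sharp\|_{H^s}^2\lesssim r^4+t_*r_1r\lesssim\delta^2r^2$.

\begin{proof}[Proof of Theorem \ref{Thm3}]
The last estimate and \eqref{data} give $\|P_{\ge\mu}Z\|_{H^s}\le r/2$ for small $\delta$. The conserved energy equals $\|q^{1/2}Z_1\|_{L^2}^2+\|q^{1/2}Z_{-1}\|_{L^2}^2+O(\delta^3)$, and the modes of $\Sigma_\mu$ have $|\xi|<1$. Hence $\|Z\|_{H^s}\le C_{\gamma,s}\delta$, with $C_{\gamma,s}\ge1$ independent of $C_0$. With $C_0=2C_{\gamma,s}$, both bounds in \eqref{boot} are strictly improved. By continuity and the local theory, the solution exists and satisfies \eqref{boot} up to time $\delta^{-N}$.
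\end{proof}

\section{\textbf{Return to Eulerian variables}}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We use Theorem \ref{Thm3} with $k_0=0$ and with $N+1$ in place of $N$, so that $M=4N+10$. Let $X$ be the inverse of $x\mapsto\int_0^xn(0,x')\,dx'$. We claim that
\begin{equation}\label{change}
\|\mathbf 1_{|D|>8M\lambda_0}(U_0\circ X)\|_{H^{s+1}}\lesssim\delta^M .
\end{equation}

Let $U_1=\mathbf 1_{|D|\le\lambda_0}U_0$, and let $X_1$ be the corresponding inverse map. The difference $U_0-U_1$ has a primitive of size $O_{H^{s+2}}(\delta^M)$. So $X-X_1=O_{L^\infty}(\delta^M)$ and $X'-X_1'=O_{H^{s+1}}(\delta^M)$. Since $U_1$ is band-limited, $U_0\circ X-U_1\circ X_1=O_{H^{s+1}}(\delta^M)$.

Put $a=\log(1/\delta)/(2\lambda_0)$. The entire function $U_1$ is $O(\delta^{1/2})$ in $L^2\cap L^\infty$ on every line with constant $\operatorname{Im}x\in[-a,a]$. Hence $X_1$ extends univalently to $|\operatorname{Im}y|\le a/2$, with values in that strip and with $X_1'=1+O(\delta^{1/2})$. Changing variables in the area integral gives
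\[
\iint_{|\operatorname{Im}y|\le a/2}|U_1\circ X_1|^2\lesssim a\delta .
\]
By Plancherel's theorem, $\|e^{a|D|/4}(U_1\circ X_1)\|_{L^2}\lesssim1$. Since $e^{-2aM\lambda_0}=\delta^M$, this proves \eqref{change}.

The map $U_0\circ X\mapsto Z(0)$ is analytic on $H^{s+1}$, and its Taylor coefficients are forms. So $Z(0)=O_{H^{s+1}}(\delta)$, and its part above the frequency $8M^2\lambda_0$ is $O_{H^{s+1}}(\delta^M)$. The total variation of $\sigma$ does not depend on the coordinate. With $\lambda_0=\lambda/(16M^2)$, condition \eqref{data} holds with $C\delta$ in place of $\delta$. Finally $(C\delta)^{-N-1}\ge\delta^{-N}$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Take $\delta=C\epsilon^{a-1/2}$. The part of the data above any fixed frequency is smaller than every power of $\epsilon$, and $\|\partial_x\sigma(0)\|_{L^1}\lesssim\epsilon^a$. So Theorem \ref{Thm2} applies for every $N$ once $\epsilon$ is small.
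\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
We use Theorem \ref{Thm3} with $2N+1$ in place of $N$, so that $M=8N+10$. Put $A^\epsilon=\chi(8\epsilon D/\lambda)A$ and
\[
Z_1^\epsilon=\epsilon\sqrt{q(k_0)}\,A^\epsilon(\epsilon y)e^{ik_0y}+c.c.,\qquad Z^\epsilon_0=Z^\epsilon_{-1}=0 .
\]
The band-limited function $B(Z^\epsilon)$ is $O(\epsilon^{3/2})$ in $L^2$ and $O(\epsilon)$ in $L^1$. Let $(v,u)$ be the state given by $z=Z^\epsilon+B(Z^\epsilon)$, with $n=1/v$ and $T=n^{\gamma-1}$. As a function of $y$, the vector $(n-1,u,T-1)$ equals $\epsilon\Psi_{NLS}+O_{H^k}(\epsilon^{3/2})$ for every $k$.

The Eulerian position $X(y)=\int_0^yv$ satisfies $X(y)-y=O_{W^{k,\infty}}(\epsilon)$ for every $k$. Indeed, the part of $v-1$ that is linear in $Z^\epsilon$ has spectrum away from zero, and the rest is $O_{L^1}(\epsilon)$. Composing with $X^{-1}$ therefore gives data $U^\epsilon$ within $O(\epsilon^{3/2})$ of \eqref{packet} in $H^{s+1}$.

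Now let $U_0$ be as in the theorem. Its mass coordinate differs from that of $U^\epsilon$ by $O(\epsilon^{4N+5})$ in $L^\infty$, and the derivative of this difference obeys the same bound in $H^{s+1}$. Since $U^\epsilon$ is bounded in $H^{s+2}$, we get
\[
Z(0)=Z^\epsilon+O_{H^{s+1}}(\epsilon^{4N+5}),\qquad \|\sigma_y\|_{L^1}\lesssim\epsilon^{4N+5}.
\]
Thus \eqref{data} holds with $\delta=C\epsilon^{1/2}$. For small $\epsilon$ we have $\delta^{-2N-1}\ge\epsilon^{-N}$, which completes the proof.
\end{proof}

\end{document}
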